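# A telescoping proof of the Khaochim–Papanikolas product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khaochim and Papanikolas showed that the rigid analytic trivialization $\Upsilon$ of a Drinfeld module is an infinite product of Frobenius twists, built from a matrix $B$ that depends on finitely many torsion points. We give a short, self-contained proof of their theorem in full. One determinant estimate shows that $U=\Upsilon^{-1}B$ is close to the identity. The factors of the product are the twists of $U^{-1}U^{(1)}$, so the product telescopes. The same estimate determines when the construction works for a non-strict basis of the $t$-torsion.

## 1. The theorem

Let $A=\mathbb F_q[\theta]$, and let $\mathbb K$ be the completion of an algebraic closure of $\mathbb F_q((1/\theta))$, with $|\theta|=q$. The Tate algebra
$$\mathbb T=\Big\{\sum_{m\ge0}c_mt^m\in\mathbb K[[t]] : c_m\to0\Big\}$$
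is complete for the multiplicative Gauss norm $\|\sum c_mt^m\|=\max|c_m|$. The norm of a matrix is the largest norm of its entries.

The $n$-th twist of $g=\sum c_mt^m$ is $g^{(n)}=\sum c_m^{q^n}t^m$, and matrices are twisted entrywise. The map $g\mapsto g^{(1)}$ is a ring automorphism of $\mathbb T$ with fixed ring $\mathbb F_q[t]$, and $\|g^{(1)}\|=\|g\|^q$. We write
$$\vec g=(g,g^{(1)},\dots,g^{(r-1)})^{\mathsf T}.$$

Fix a Drinfeld module of rank $r$ over $\mathbb K$,
$$\phi_t(z)=\theta z+A_1z^q+\dots+A_rz^{q^r},\qquad A_r\ne0.$$
Write $\phi_{t^k}$ for the $k$-th iterate of $\phi_t$, and $\phi[t^k]$ for its kernel. The period lattice $\Lambda$ is the kernel of the entire $\mathbb F_q$-linear function
$$\exp(z)=z\prod_{0\ne\lambda\in\Lambda}(1-z/\lambda),\qquad \exp(\theta z)=\phi_t(\exp z).$$
Let $\log$ be the inverse power series of $\exp$. The *Anderson generating function* of $u\in\mathbb K$ is
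$$f_u=\sum_{m\ge0}\exp(u/\theta^{m+1})\,t^m\in\mathbb T .$$
A *rigid analytic trivialization* of $\phi$ is a matrix $\Upsilon\in\mathrm{GL}_r(\mathbb T)$ with $\Upsilon^{(1)}=\Theta\Upsilon$, where
$$\Theta=\begin{pmatrix}0&1&\cdots&0\\ \vdots&\vdots&\ddots&\vdots\\ 0&0&\cdots&1\\ (t-\theta)/A_r&-A_1/A_r&\cdots&-A_{r-1}/A_r\end{pmatrix}.$$
Note that $\det\Theta=\pm(t-\theta)/A_r$ is a unit of $\mathbb T$.

An $\mathbb F_q$-basis $x_1,\dots,x_r$ of $\phi[t]$ is *strict* if $\log_q|x_j|$ is the slope of the Newton polygon of $\phi_t$ over $[q^{j-1},q^j]$ for each $j$. Equivalently, $|x_1|\le\dots\le|x_r|$, and the absolute values of the nonzero roots of $\phi_t$ are the numbers $|x_j|$, each listed $q^j-q^{j-1}$ times. Put
$$R=q|x_1|=q\min_{A_i\ne0}|\theta/A_i|^{1/(q^i-1)}. \tag{1}$$
The second equality is the formula for the first slope. This $R$ is the number $R_\phi$ of [KP].

The input to the construction is a strict basis, an integer $N\ge1$, and points $\xi_1,\dots,\xi_r$ with
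$$\phi_{t^{N-1}}(\xi_j)=x_j,\qquad |\xi_j|<R,\qquad |\phi_{t^k}(\xi_j)|<|x_j|\quad(0\le k\le N-2). \tag{H}$$
Every choice allowed in [KP, Prop. 3.17] satisfies (H). Define
$$h_j=\sum_{m=0}^{N-1}\phi_{t^{N-1-m}}(\xi_j)\,t^m,\qquad B=(\vec h_1,\dots,\vec h_r),\qquad \varepsilon=\max_j\frac{|\xi_j|}{R}<1,$$
$$\pi_j=\theta^N\log\xi_j,\qquad f_j=f_{\pi_j},\qquad \Upsilon=(\vec f_1,\dots,\vec f_r).$$
The convergence of $\log\xi_j$ is checked in §3.1.

**Theorem 1** (Khaochim–Papanikolas).

**(a)** *Strict bases exist. Given one, take any $N$ with $q^N>|x_r/x_1|$. Starting from $x_j$, replace the current point $y$ by a solution of $\phi_t(z)=y$ of least absolute value, $N-1$ times in all. The resulting points $\xi_j$ satisfy* (H).

*For every strict basis and all $N,\xi_1,\dots,\xi_r$ satisfying* (H), *the following hold.*

**(b)** *$B\in\mathrm{GL}_r(\mathbb T)$, and $F=B^{-1}\Theta^{-1}B^{(1)}$ satisfies $\|F-I\|\le\varepsilon$.*

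**(c)** *$\Upsilon$ is a rigid analytic trivialization, and*
$$B\,F\,F^{(1)}F^{(2)}\cdots=\Upsilon$$
*with convergence in the Gauss norm. More precisely, $\Pi_n=BFF^{(1)}\cdots F^{(n-1)}$ satisfies $\|\Upsilon^{-1}\Pi_n-I\|\le\varepsilon^{q^n}$.*

**(d)** *$\pi_1,\dots,\pi_r$ form an $A$-basis of $\Lambda$.*

## 2. Previous work and what is new

Rigid analytic trivializations and the functions $f_u$ are due to Anderson [A]. For the Carlitz module, the product in (c) is the Anderson–Thakur function [AT]. Pellarin [P, §4.2] showed that the generating functions of a basis of $\Lambda$ give a trivialization. The relation between periods and finite levels of torsion was studied in rank 2 by El-Guindy and Papanikolas [EP1] and Maurischat [M], and in all ranks by Gekeler [Ge].

Theorem 1 contains both main theorems of [KP], proved there as Theorem 3.29, Corollary 3.32 and Theorem 4.4. The bounds involving $\varepsilon$ are implicit in their estimates. Theirs is the only earlier proof I know. It first proves that the product converges. It then computes every partial product entry by entry, and identifies the limit using the deformed logarithms of [EP2].

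**The new contribution is a proof that compares $B$ with $\Upsilon$ from the start.** Convergence and the value of the limit then follow from one identity. The steps compare as follows.

| Task | Proof in [KP] | Proof here |
|---|---|---|
| Find the $\xi_j$ | Case analysis of Newton polygons (3.11, 3.12) | One Vieta relation |
| Invert $B$ and bound $F-I$ | A formula for $F$, Moore's product formula, induction over minors and a cofactor computation (3.5, 3.23–3.29) | Lemma 2 |
| Identify the limit | Two more inductions, shadowed partitions and three results of [EP2] (4.1–4.4) | Telescoping |
| Show that the $\pi_j$ form a basis | Comparison with Pellarin's trivialization | The fixed ring of twisting |

Three ideas are retained from [KP]: $h_j$ is a truncated generating function, the Moore determinant of a strict basis has a computable size, and inverses can be bounded by Cramer's rule. The fixed-ring argument is standard in Anderson's theory. A related shift from coefficient estimates to generating functions appears, for a different problem, in work of Gezmiş and Green [GG].

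No result of [KP], [EP2], [P] or [Ge] is assumed below. Section 3 is the whole proof of Theorem 1. Section 4 recovers a supplementary series formula from [KP, Thm. 4.4]. It also proves a new criterion for non-strict bases, which addresses the question in [KP, Rem. 4.7].

## 3. Proof of Theorem 1

### 3.1. Two standard facts

*On the disc $|z|<R$, the series $\exp$ and $\log$ are mutually inverse and preserve absolute values.*

To see this, let $\lambda$ be a nonzero period of least absolute value. By the product expansion, the series $\exp(\lambda z)/\lambda=z+\cdots$ has coefficients of absolute value at most $1$. Hence so does its inverse series. This proves the assertion on the disc $|z|<|\lambda|$. In particular, $\exp(\lambda/\theta)$ is an element of $\phi[t]$ of absolute value $|\lambda|/q$. Thus $|x_1|\le|\lambda|/q$, that is, $R\le|\lambda|$.

Next, the map $u\mapsto f_u$ is $\mathbb F_q$-linear. It is injective because $\exp$ is injective near $0$. Comparing coefficients gives
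$$\theta f_u+A_1f_u^{(1)}+\dots+A_rf_u^{(r)}=f_{\theta u}=\exp(u)+tf_u. \tag{2}$$
For periods, this says
$$f_{\theta\pi}=tf_\pi,\qquad \vec f_\pi^{\,(1)}=\Theta\vec f_\pi\qquad(\pi\in\Lambda). \tag{3}$$

### 3.2. Proof of (a)

Choose $x_j\in\phi[t]$ of least absolute value outside the span $V_{j-1}$ of $x_1,\dots,x_{j-1}$. Then $|x_1|\le\dots\le|x_r|$. By minimality and the ultrametric inequality, all $q^j-q^{j-1}$ elements of $V_j\setminus V_{j-1}$ have absolute value $|x_j|$. So this basis is strict.

For $y\ne0$, the solutions of $\phi_t(z)=y$ satisfy $\sum 1/z=\theta/y$ by Vieta's formulas. A solution of least absolute value therefore has $|z|\le|y|/q$. So the absolute values decrease at every step, and $|\xi_j|\le q^{1-N}|x_j|<q|x_1|=R$. This gives (H). ∎

One may of course stop as soon as all $r$ points lie in the disc $|z|<R$.

### 3.3. The determinant estimate

**Lemma 2.** *Let $x_1,\dots,x_r$ be a strict basis, and let $g_j\in\mathbb T$ satisfy $\|g_j-x_j\|<|x_j|$. Then $G=(\vec g_1,\dots,\vec g_r)$ lies in $\mathrm{GL}_r(\mathbb T)$, and*
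$$\|G^{-1}\vec z\,\|\le \|z\|/|x_1|\qquad\text{for all } z\in\mathbb T \text{ with } \|z\|\le|x_1|.$$

*Proof.* Write $\Delta(y_1,\dots,y_r)=\det(\vec y_1,\dots,\vec y_r)$, and put
$$\delta=\Delta(x_1,\dots,x_r),\qquad D=\prod_j|x_j|^{q^{j-1}}.$$

We first show that $|\delta|=D$. We have $\delta\ne0$, since a linear relation among the rows would give a nonzero polynomial $\sum_{i<r}c_iz^{q^i}$ with $q^r$ roots. Taking determinants in $\vec x_j^{\,(1)}=\Theta|_{t=0}\,\vec x_j$ then gives $\delta^{q-1}=\pm\theta/A_r$. Up to sign this is the product of the nonzero roots of $\phi_t$, which has absolute value $D^{q-1}$ by strictness.

Next,
$$\|y_j\|\le c_j|x_j|\ \text{ and }\ 0\le c_j\le1\ \text{ for all } j\quad\Longrightarrow\quad\|\Delta(y_1,\dots,y_r)\|\le c_1\cdots c_r\,D. \tag{4}$$
Indeed, the term of the determinant indexed by a permutation $\sigma$ has norm at most $c_1\cdots c_r\prod_j|x_j|^{q^{\sigma(j)-1}}$. Since $|x_1|\le\dots\le|x_r|$, the rearrangement inequality shows that this is largest when $\sigma$ is the identity.

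Now write $g_j=x_j+(g_j-x_j)$ and expand $\det G$ by additivity in each column. By (4), every term other than $\delta$ has norm less than $D=|\delta|$. By the geometric series, $\det G$ is a unit of norm $D$.

Finally, by Cramer's rule, the $i$-th entry of $G^{-1}\vec z$ is
$$\Delta(g_1,\dots,g_{i-1},z,g_{i+1},\dots,g_r)/\det G.$$
By (4), its norm is at most $\|z\|/|x_i|\le\|z\|/|x_1|$. ∎

### 3.4. Proof of (b), (c) and (d)

**Step 1: $B$ is close to $\Upsilon$.** We have $\exp(\pi_j)=\phi_{t^N}(\xi_j)=0$, so $\pi_j\in\Lambda$. The coefficient of $t^m$ in $f_j$ is $\exp(\theta^{N-1-m}\log\xi_j)$. For $m<N$ this equals the coefficient of $t^m$ in $h_j$. For $m\ge N$ it has absolute value $q^{N-1-m}|\xi_j|$, by §3.1. Hence
$$\|f_j-h_j\|=|\xi_j|/q\le\varepsilon|x_1|. \tag{5}$$

By (H) we have $\|h_j-x_j\|<|x_j|$, and then (5) gives $\|f_j-x_j\|<|x_j|$. So $B$ and $\Upsilon$ lie in $\mathrm{GL}_r(\mathbb T)$ by Lemma 2. Put $U=\Upsilon^{-1}B$. The $j$-th column of $U-I$ is $\Upsilon^{-1}\vec z$ with $z=h_j-f_j$. So Lemma 2 and (5) give
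$$\|U-I\|\le\varepsilon .$$

**Step 2: the product telescopes.** By (3), $\Upsilon^{(1)}=\Theta\Upsilon$. Substituting $B=\Upsilon U$ in the definition of $F$ gives
$$F=U^{-1}U^{(1)},\qquad\text{hence}\qquad \Pi_n=BU^{-1}U^{(n)}=\Upsilon\,U^{(n)}.$$
Since $\|U^{(n)}-I\|\le\varepsilon^{q^n}\to0$, this proves (c). Also $\|U^{-1}\|\le1$ by the geometric series, so $\|F-I\|\le\|U^{(1)}-U\|\le\varepsilon$. This proves (b).

**Step 3: the periods form a basis.** For $\pi\in\Lambda$, the vector $\Upsilon^{-1}\vec f_\pi$ is fixed by twisting, by (3). We therefore have a map
$$\Lambda\longrightarrow\mathbb F_q[t]^r,\qquad\pi\longmapsto\Upsilon^{-1}\vec f_\pi .$$
By §3.1 it is injective and $A$-linear, where $\theta$ acts on the target as $t$. It sends $\pi_1,\dots,\pi_r$ to the standard basis. So it is an isomorphism, which proves (d). ∎

## 4. Two complements

### 4.1. The series form of the entries

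Theorem 4.4 of [KP] also expresses the entries of the product through the deformed logarithm of [EP2]. This is the series
$$\mathcal L(\xi;t)=\sum_{0=s_0<s_1<\dots<s_k}\xi^{q^{s_k}}\prod_{l=1}^k\frac{A_{s_l-s_{l-1}}^{q^{s_{l-1}}}}{t-\theta^{q^{s_l}}},$$
summed over all $k\ge0$ and all integer sequences with steps $s_l-s_{l-1}\le r$. These sequences correspond to the shadowed partitions $(S_1,\dots,S_r)$ of [EP2] by $S_i=\{s_{l-1}:s_l-s_{l-1}=i\}$. For completeness we derive this formula too.

**Proposition 3** ([EP2, Thm. 6.13], [KP, Thm. 4.4]). *If $|\xi|<R$, then $\mathcal L(\xi;t)$ converges in $\mathbb T$ to $(\theta-t)f_{\log\xi}$. Consequently the $(i,j)$ entry of the product in Theorem 1 is*
$$\Big(h_j-\frac{t^N}{t-\theta}\,\mathcal L(\xi_j;t)\Big)^{(i-1)}.$$

*Proof.* Put $L=(\theta-t)f_{\log\xi}$, so that $\|L\|=|\xi|<R$. Define additive operators
$$T_i(g)=\frac{A_i\,g^{(i)}}{t-\theta^{q^i}},\qquad T=T_1+\dots+T_r.$$
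Equation (2) reads $L=\xi+T(L)$, and (1) gives $\|T_i(g)\|/R\le(\|g\|/R)^{q^i}$. Thus any composite of $k$ of the operators $T_i$, applied to $L$ or to $\xi$, has norm at most $R(|\xi|/R)^{q^k}$, which tends to $0$.

Iterating gives $L=\sum_{k\ge0}T^k(\xi)$, and expanding each $T^k$ gives the series $\mathcal L(\xi;t)$. The last assertion follows from Theorem 1(c) and the identity $f_j=h_j+t^Nf_{\log\xi_j}$, which is the coefficient computation of Step 1. ∎

### 4.2. Non-strict bases

Remark 4.7 of [KP] asks how far the construction depends on strictness. The following criterion says exactly when it works. The number $R$ is still given by (1) and depends only on $\phi$.

**Proposition 4.** *Let $\xi'_1,\dots,\xi'_r\in\phi[t^{N'}]$ satisfy $|\xi'_j|<R$, and suppose that the points $x_j'=\phi_{t^{N'-1}}(\xi'_j)$ form a basis of $\phi[t]$, not necessarily strict. Define $B'$, $\varepsilon'$, $\pi'_j$ and $\Upsilon'$ from these points as in §1. Then*
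$$B'\in\mathrm{GL}_r(\mathbb T)\iff\pi'_1,\dots,\pi'_r\text{ form an }A\text{-basis of }\Lambda .$$
*When these conditions hold, so do conclusions* (b) *and* (c) *of Theorem 1 for the primed data.*

*Proof.* Fix unprimed data as in Theorem 1. The $\pi'_j$ are periods, so Step 3 gives $\Upsilon'=\Upsilon E$ with $E\in\mathrm{Mat}_r(\mathbb F_q[t])$. They form a basis exactly when $\det E\in\mathbb F_q^\times$. The constant term of $\det\Upsilon'$ is $\Delta(x'_1,\dots,x'_r)\ne0$. So $\det E\ne0$, and hence $\|\det E\|=1$.

The proof of (5) applies to the primed data, since it uses neither strictness nor the last condition of (H). Lemma 2 with $G=\Upsilon$ therefore gives
$$\|\Upsilon^{-1}B'-E\|\le\varepsilon',\qquad\text{and so}\qquad\|\det(\Upsilon^{-1}B')-\det E\|<1 .$$
Both determinants have norm $1$. By the geometric series, one is a unit of $\mathbb T$ if and only if the other is. If $\det E$ is a unit, its inverse is fixed by twisting and lies in $\mathbb F_q[t]$. So $\det E$ is a unit exactly when $\det E\in\mathbb F_q^\times$. This proves the equivalence.

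In that case $\|E^{-1}\|\le1$, so $U'=\Upsilon'^{-1}B'=E^{-1}\Upsilon^{-1}B'$ satisfies $\|U'-I\|\le\varepsilon'$. Step 2 now applies unchanged. ∎

This explains the example in [KP, Rem. 4.7], where $N=2$, $\xi'_1=\xi_1+\xi_2+x_1$ and $\xi'_2=\xi_2$. There $\pi'_1=(1+\theta)\pi_1+\pi_2$ and $\pi'_2=\pi_2$, so $\det E=1+t$. This is the factor visible in the dominant part $-\theta^{1/2}(1+t)$ of the determinant computed there.
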